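\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[noend, linesnumbered]{algorithm2e}
\RestyleAlgo{ruled}
\SetKwInput{Input}{Input}
\SetKwInput{Output}{Output}
\DontPrintSemicolon
\allowdisplaybreaks
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cov}{\operatorname{cov}}

\title{Tight Approximability of Generalized Mean Densest Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

We consider the $p$-mean densest subgraph problem. Its input is a graph, and the task is to select vertices so that the $p$-th power mean of their induced degrees is as large as possible. The value $p=1$ gives the classical densest subgraph problem, and $p=-\infty$ gives the problem of finding a maximum core. Both can be solved in polynomial time.

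We are interested in the range between these two problems, which includes the geometric and the harmonic mean. For every $p<1$, \cite{CT} gave a $1/2$-approximation and asked for the tight approximation ratio. Later, \cite{CCTZ} proved $\mathcal{NP}$-hardness for all $p<1$, and APX-hardness for weighted graphs and $0<p<1$. We settle the question: for every real $p<1$ and every $\varepsilon>0$, it is $\mathcal{NP}$-hard to achieve the ratio $1/2+\varepsilon$, even on unweighted bipartite graphs of bounded degree. The same hardness holds for graphs of degeneracy at least $n^{1-\varepsilon}$, whereas graphs of degeneracy $\Omega(n)$ admit a randomized PTAS. Our PTAS adapts the coring and rounding approach that \cite{PS} developed for contract design.

\section{Introduction}

Finding a dense part of a network is a basic task in graph mining, with uses ranging from community detection to biology~\cite{survey}. The two most common measures of density are the minimum degree and the average degree. Veldt, Benson and Kleinberg~\cite{VBK} placed both in a single family, by measuring a subgraph with the $p$-th power mean of its degrees. They gave a polynomial time algorithm for $p\geq 1$ and left the range $-\infty<p<1$ open.

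Chekuri and Torres~\cite{CT} showed that throughout this range a maximum core is a $1/2$-approximation, and so is a densest subgraph. They proved $\mathcal{NP}$-hardness for some values of $p$, and posed the problem of determining the best possible ratio~\cite[Section~8]{CT}. Chandrasekaran, Chekuri, Torres and Zhu~\cite{CCTZ} extended $\mathcal{NP}$-hardness to all $p<1$, and showed that the edge-weighted problem is APX-hard for $0<p<1$. To our knowledge these are the strongest known results. In particular, a PTAS for unweighted graphs had not been excluded for any $p$.

In this paper, we show that $1/2$ is the best possible ratio for every real $p<1$, unless $\mathcal P=\mathcal{NP}$. Thus the maximum core, which does not depend on $p$ and takes linear time to compute, has an optimal worst case guarantee. We complement this with a PTAS for dense graphs.

The tools for our PTAS come from contract theory. Pashkovich and Skitsko~\cite{PS}, building on~\cite{DDPP}, optimize an objective that involves sums of reciprocal degrees. They repeatedly discard vertices that are poorly covered relative to their individual costs, first from an optimal set (\emph{pseudo-coring}) and then from an LP solution (\emph{fractional coring}). Little is lost in this way, and what remains can be rounded at random. We follow this plan in our PTAS. A fractional coring step also appears in the soundness proof of our reduction, where the core is rounded to a labeling of a Label Cover instance.

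The reduction has a consequence that may be of independent interest. It is $\mathcal{NP}$-hard to approximate, within any constant factor, the largest degree of a regular subgraph of a given graph, see Corollary~\ref{cor:regular}.

\subsection{Related Work}

The closest works are~\cite{VBK,CT,CCTZ}, discussed above. We refer to~\cite{survey} for other notions of density. A threshold of $1/2$ is also known for the densest at-least-$k$ subgraph problem, where Manurangsi~\cite{Man} derived it from the Small Set Expansion Hypothesis; see also~\cite{LMT}. Our reduction needs only the standard hardness of Label Cover.

Approximation schemes based on exhaustive sampling, linear programming and randomized rounding go back to Arora, Karger and Karpinski~\cite{AKK}. Our objective is not a polynomial, and for $p\leq 0$ a single isolated vertex ruins it. The idea of handling such objectives by passing to a core of an optimal set is due to~\cite{DDPP}, and vertex-dependent thresholds are due to~\cite{PS}. The link to their problem is direct: if all agents have cost $c$, the share of the reward paid to a team $S$ is proportional to $c|S|$ divided by the harmonic mean of the degrees in $S$. We use the ideas of these two papers, but none of their statements.

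Pyber, R\"odl and Szemer\'edi~\cite{PRS} built graphs of large average degree without regular subgraphs of degree three or more. Their bound was shown to be tight in~\cite{JS}. In their graphs the neighbours of a vertex are spread over classes of very different sizes, and our reduction imitates this feature. Tuples in which only some Label Cover coordinates are projected are familiar from the multilayered PCP of~\cite{DGKR}. We also need a family of intervals whose dense subfamilies all contain a certain pattern. Its existence is a special case of a result on relative Tur\'an densities~\cite{palettes}. We give a short direct proof with geometrically growing lengths, a standard device for forbidden submatrices and ordered graphs, see e.g.~\cite{PT}.

\subsection{The Generalized Mean Setting}

Let $G=(V,E)$ be a simple graph with $n$ vertices and at least one edge. For $S\subseteq V$ and $v\in V$ we write $\deg_S(v):=|N(v)\cap S|$, and $E(S)$ is the set of edges inside $S$. For nonempty $S$ and real $p\neq 0$ let
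\[
 M_p(S):=\Big(\frac1{|S|}\sum_{v\in S}\deg_S(v)^p\Big)^{1/p}\,,\qquad
 M_0(S):=\Big(\prod_{v\in S}\deg_S(v)\Big)^{1/|S|}\,.
\]
If $p\leq 0$ and $S$ induces an isolated vertex, then $M_p(S)=0$. By the power mean inequality, $M_p(S)$ is nondecreasing in $p$. We write $OPT:=\max_S M_p(S)$.

The \emph{degeneracy} $k(G)$ is the largest minimum degree of a subgraph of $G$, and a subgraph attaining it is a \emph{maximum core}. Every $S$ satisfies $|E(S)|\leq k(G)|S|$. Hence $k(G)\leq OPT\leq 2k(G)$ for $p\leq 1$, which is the $1/2$-approximation of~\cite{CT}. Our main result shows that it cannot be improved.

\begin{theorem}\label{thm:hard}
Fix a real $p<1$ and $\varepsilon\in(0,1/2)$. It is $\mathcal{NP}$-hard to approximate the $p$-mean densest subgraph problem within the ratio $1/2+\varepsilon$. This holds for bipartite graphs with maximum degree bounded in terms of $p$ and $\varepsilon$. It also holds for bipartite graphs with $k(G)\geq n^{1-\varepsilon}$.
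\end{theorem}

The exponent $1-\varepsilon$ in the last sentence cannot be replaced by $1$, unless $\mathcal{NP}$ has randomized polynomial time algorithms.

\begin{theorem}\label{thm:ptas}
Fix a real $p<1$ and $\varepsilon>0$. There is a randomized algorithm that runs in time $n^{O(n/k(G))}$ and, with probability at least $1/2$, outputs a set $S$ with $M_p(S)\geq(1-\varepsilon)OPT$. In particular, it is a PTAS for graphs with $\Omega(n^2)$ edges.
\end{theorem}

Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $p$ and $\varepsilon$. The reduction is governed by a small constant $\eta$, where $1/\eta\geq 2$ is an integer. We collect the derived parameters here for later reference. The value $\gamma$ is the gap in a covering problem, $h$ and $T$ describe the intervals, $C$ and $\theta$ are thresholds for cores, and $s$ is the soundness of Label Cover.
\[
 \gamma:=\frac{\eta^2}{4},\quad h:=\frac{16}{\gamma},\quad T:=2\cdot 3^h,\quad
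 C:=\frac4\gamma,\quad \theta:=\frac{\gamma}{4T^4},\quad s:=\frac{\theta^2}{2C^2}\,.
\]

\section{Overview and Intuition}

This section is informal. The precise definitions appear in Section~\ref{sec:formal}, and the proofs rely only on those.

\textbf{From Power Means to Regular Subgraphs.}
Consider a layered graph in which every vertex has $k$ neighbours in the next layer. A set that is closed under taking these neighbours has average degree about $2k$, unless much of it lies in the last layer. If the edges arrive evenly, then almost all degrees are about $2k$, and so is $M_p$. If they pile up on few vertices, then almost all degrees are about $k$. For $p<1$ the few large degrees cannot compensate, and $M_p$ is about $k$.

So we look for a bipartite graph with left degree $k$ for which two cases are hard to tell apart. In the first case, it has a $k$-regular subgraph. In the second case, every set $X$ of left vertices gives $\eta k$ neighbours to at most $\eta|X|$ right vertices.

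\textbf{A Covering Problem with Costs.}
We first solve a fractional version of this task. Mass is placed on \emph{sources}, and each source distributes its mass among \emph{views} in fixed proportions. A view is covered when the mass it receives reaches its cost. The total cost of covered views is at most the total mass. To come close to this bound, most of the mass must go to \emph{tight} views, whose load is comparable to their cost.

\textbf{First Attempt at a Reduction.}
Take a Label Cover instance, and let the sources be the pairs of a left vertex and a label. We can use three kinds of views. The first shows a random neighbour with the projected label. The second shows only the vertex. The third shows nothing. If the second and third kinds are tight, then the mass is spread over many vertices. If the first kind is also tight, then each neighbour receives few labels, and we can decode a good labeling. However, one of the three kinds can be made tight just by scaling the mass. So the resulting gap is bounded.

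\textbf{Final Reduction.}
We take $T$-tuples of such pairs as sources, and we introduce one kind of view for each interval $(i,j)$ in a suitable family. The view shows labeled neighbours in the coordinates up to $i$, unlabeled vertices in the further coordinates up to $j$, and nothing afterwards. Any noticeable fraction of the family contains three intervals that, in some coordinate, play the three roles of the first attempt.

\textbf{Dense Graphs.}
For Theorem~\ref{thm:ptas} we show that a pseudo-core $S'$ of an optimal set is near optimal and has minimum degree $\Omega(k(G))$. Its degrees can then be guessed from a sample. An LP followed by randomized rounding produces a set $S''$ that is almost as good as $S'$.

\textbf{Main Challenges.}
Three points need care.

\textbf{Challenge 1.} We must restrict the mass to the part where all three views are tight. After this restriction the lower bounds on the loads are lost.
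\textbf{Our approach.} Fractional coring restores them. We discard views whose remaining load is small relative to their cost, and we charge the loss to these costs.

\textbf{Challenge 2.} The covering problem has costs and unbounded degrees, while we want a simple unweighted graph of bounded degree.
\textbf{Our approach.} We replace the hidden coordinates by steps in an expander, and the weights by point-line incidences. Both changes are small in operator norm, so they affect few vertices.

\textbf{Challenge 3.} In~\cite{DDPP,PS} each peeling step improves a shifted sum of reciprocal degrees. That calculation is specific to the exponent $-1$.
\textbf{Our approach.} We let the cost of a vertex be its original degree and bound the whole cascade of deletions at once. We choose the starting threshold among several scales, so that the vertices just above it contribute little.

\section{Formal Statements}\label{sec:formal}

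A \emph{Label Cover instance} $\Psi$ consists of a simple $d$-regular bipartite graph with sides $U$ and $W$, where $|U|=|W|=m$, an alphabet $\Sigma$, and a map $\pi_{uw}:\Sigma\to\Sigma$ for every edge $uw$. A labeling $\ell:U\cup W\to\Sigma$ satisfies $uw$ if $\pi_{uw}(\ell(u))=\ell(w)$. The largest fraction of edges satisfied by a labeling is denoted by $\val(\Psi)$.

\begin{theorem}[\cite{ALMSS,Raz,Feige}]\label{thm:lc}
For every $s>0$ there are $d$ and $\Sigma$ such that it is $\mathcal{NP}$-hard to distinguish $\val(\Psi)=1$ from $\val(\Psi)\leq s$.
\end{theorem}

The usual statement has constant degrees $d_1$ on $U$ and $d_2$ on $W$. To make them equal, take $d_1$ copies of each $u$ and $d_2$ copies of each $w$, and join all copies of adjacent vertices. This preserves the value, since each original vertex can take the label of a random copy.

\begin{definition}\label{def:views}
Let $\cI:=\{(i,\,i+3^g)\,:\,1\leq i\leq 3^h,\ 1\leq g\leq h\}$ and $r:=|\cI|=hT/2$.
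A \emph{source} is a tuple $a=((u_t,\sigma_t))_{t=1}^T$ in $\cA:=(U\times\Sigma)^T$. An \emph{outcome} $\omega$ is a source $a$ together with neighbours $w_t\in N(u_t)$ for $t=1,\dots,T$. We write $y_t:=(w_t,\pi_{u_tw_t}(\sigma_t))$. For $I=(i,j)\in\cI$, the \emph{$I$-view} of $\omega$ is
\[
 \phi_I(\omega):=(y_1,\dots,y_i,u_{i+1},\dots,u_j)\in\cB_I:=(W\times\Sigma)^i\times U^{j-i}\,.
\]
Each $b\in\cB_I$ has \emph{cost} $c_b:=m^{-j}$. A vector $x\in\mathbb R_{\geq0}^{\cA}$ gives each outcome the mass $\mu(\omega):=x_a d^{-T}$, and each $b\in\cB_I$ the \emph{load} $\rho(b):=\mu(\phi_I^{-1}(b))$. Finally,
\[
 \cov(x):=\frac1r\sum_{I\in\cI}\ \sum_{b\in\cB_I:\ \rho(b)\geq c_b}c_b\,.
\]
\end{definition}

For each $I$ the loads in $\cB_I$ add up to $\|x\|_1$, so $\cov(x)\leq\|x\|_1$. The next lemma extracts a structured core from any $x$ that achieves a $\gamma$ fraction of this bound.

\begin{lemma}\label{lem:core}
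Suppose that $\cov(x)>\gamma\|x\|_1$. Then $\cI$ contains $I_1=(i,j)$, $I_2=(i',j)$ and $I_3=(i',j')$ with $i'<j'<i<j$, and there is a set $\Omega'$ of outcomes with $\mu(\Omega')>0$, such that the restricted loads $\rho'(b):=\mu(\Omega'\cap\phi_I^{-1}(b))$, $b\in\cB_I$, satisfy
\begin{enumerate}[(i)]
\item for all $b\in\cB_{I_1}\cup\cB_{I_3}$, either $\rho'(b)=0$ or $\rho'(b)\geq\theta c_b$;
\item for all $b\in\cB_{I_2}$, either $\rho'(b)=0$ or $\rho(b)\leq Cc_b$.
\end{enumerate}
\end{lemma}

Such a core can be rounded to a labeling. The guarantee does not depend on $d$ or $\Sigma$, which is why we could fix $s$ before applying Theorem~\ref{thm:lc}.

\begin{lemma}\label{lem:round}
If the conclusion of Lemma~\ref{lem:core} holds for some $x$, then $\val(\Psi)\geq\theta^2/C^2$. Consequently, if $\val(\Psi)\leq s$, then $\cov(x)\leq\gamma\|x\|_1$ for all $x\geq0$.
\end{lemma}

Next we remove the costs and the weights.

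\begin{theorem}\label{thm:bip}
There are integers $k$ and $\Delta$, depending only on $\eta$, $d$ and $|\Sigma|$, with the following property. Given $\Psi$, we can construct in polynomial time a simple bipartite graph $H$ with sides $A$, $B$ and maximum degree at most $\Delta$, in which all vertices of $A$ have degree $k$, and such that
\begin{enumerate}[(i)]
\item if $\val(\Psi)=1$, then some nonempty $X\subseteq A$ and $Y\subseteq B$ induce a $k$-regular subgraph;
\item if $\val(\Psi)\leq s$, then for every $x\in[0,1]^A$ at most $\eta\|x\|_1$ vertices $v\in B$ satisfy $\sum_{u\in N(v)}x_u\geq\eta k$.
\end{enumerate}
\end{theorem}

In case (ii), $H$ has no regular subgraph of degree at least $\eta k$, induced or not. Indeed, its two sides would have equal size, so the indicator vector of its side in $A$ would violate (ii). As $\eta$ is arbitrary, we obtain the following.

\begin{corollary}\label{cor:regular}
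For every constant factor, it is $\mathcal{NP}$-hard to approximate the largest degree of a regular subgraph within this factor, even in bipartite graphs of bounded degree.
\end{corollary}

We now stack copies of $H$. For an integer $L$, take the layers $V_l:=B^l\times A^{L-l}$ for $l=0,\dots,L$. Join a tuple in $V_{l-1}$ to a tuple in $V_l$ if their $l$-th entries are adjacent in $H$ and all other entries agree. Then replace each vertex by $\beta$ copies and each edge by a complete bipartite graph. Call the result $G_{L,\beta}$.

\begin{lemma}\label{lem:layers}
For all $p<1$ and $\varepsilon>0$ there are $\eta$ and $L$ such that, for every $\beta\geq1$, the graph $G_{L,\beta}$ has $OPT\geq(2-\varepsilon)k\beta$ if $\val(\Psi)=1$, and $OPT\leq(1+\varepsilon)k\beta$ if $\val(\Psi)\leq s$.
\end{lemma}

Theorem~\ref{thm:hard} follows, because $(1/2+\varepsilon)(2-\varepsilon)>1+\varepsilon$ for $0<\varepsilon<1/2$. The graph $G_{L,\beta}$ is bipartite, by the parity of the layers. For $\beta=1$ it has maximum degree at most $2\Delta$ and polynomially many vertices, say $n_1$. For $\beta=n_1^{\lceil1/\varepsilon\rceil}$ it has $n=\beta n_1$ vertices and contains $K_{\beta,\beta}$, so its degeneracy is at least $\beta\geq n^{1-\varepsilon}$.

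We turn to Theorem~\ref{thm:ptas}. In the rest of this section $G$ is arbitrary, $k:=k(G)$ and $0<\varepsilon\leq1/8$. We first need a near optimal set without vertices of small degree.

\begin{lemma}\label{lem:structure}
There is $\delta\in(0,1)$, depending only on $p$ and $\varepsilon$, such that $G$ has a nonempty set $S'$ with $M_p(S')\geq(1-\varepsilon)OPT$ and $\deg_{S'}(v)\geq\delta k$ for all $v\in S'$.
\end{lemma}

To treat all $p$ together, put $\psi(z):=(z^p-1)/p$ for $p\neq0$, and $\psi(z):=\ln z$ for $p=0$. Given estimates $\hat d_v$, $v\in V$, and an integer $n'$, let $V':=\{v:\hat d_v\geq(1-\varepsilon)\delta k\}$ and consider the LP
\begin{align}
 \max\quad&\sum_{v\in V'}\psi(\hat d_v/k)\,x_v\label{lp:obj}\\
 \text{subject to}\quad&\sum_{v\in V'}x_v=n'\label{lp:size}\\
 &\sum_{u\in N(v)\cap V'}x_u\geq(1-2\varepsilon)\hat d_v&&\text{for all }v\in V'\label{lp:deg}\\
 &0\leq x_v\leq1&&\text{for all }v\in V'\,.\label{lp:box}
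\end{align}

\begin{lemma}\label{lem:lp}
Let $n$ be sufficiently large and $\varepsilon^2\delta k\geq16\ln n$. Suppose that $n'=|S'|$ and
\begin{equation}\label{eq:estimates}
 |\hat d_v-\deg_{S'}(v)|\leq\varepsilon\max(\deg_{S'}(v),\,\delta k)\qquad\text{for all }v\in V\,.
\end{equation}
Then the LP~\eqref{lp:obj}--\eqref{lp:box} has an optimal solution $x^*$. If $S''$ contains each $v\in V'$ independently with probability $x_v^*$, then $M_p(S'')\geq(1-6\varepsilon)OPT$ with probability $\Omega(1/n^2)$.
\end{lemma}

It remains to find the estimates. Let $\alpha:=16\ln n/(\varepsilon^2\delta k)$. If $\alpha>1$ or $n$ is below a constant, we try all $2^n=n^{O(n/k)}$ sets. Otherwise we put each vertex into a sample $Z$ independently with probability $\alpha$. We give up if $|Z|>8\alpha n$, which has probability at most $1/8$. For each of the $n^{O(n/k)}$ subsets $Z'\subseteq Z$ and each $n'\in\{1,\dots,n\}$, we set $\hat d_v:=|N(v)\cap Z'|/\alpha$. If the LP is feasible, we solve it and round its solution $n^3$ times. We output the best set found.

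For $Z'=Z\cap S'$, Chernoff's inequality shows that~\eqref{eq:estimates} fails at a given vertex with probability at most $2\exp(-\varepsilon^2\alpha\delta k/3)\leq2n^{-5}$. By Lemma~\ref{lem:lp}, the output therefore has value at least $(1-6\varepsilon)OPT$ with probability at least $7/8-o(1)$. Rescaling $\varepsilon$ gives Theorem~\ref{thm:ptas}. Here it suffices to compute the coefficients in~\eqref{lp:obj} and the values $M_p$ to precision $1/\mathrm{poly}(n)$.

\appendix

\section{Appendix: Omitted Proofs}

\subsection{Fractional Coring and Rounding}

We begin with the property of $\cI$ for which it was chosen.

\begin{observation}\label{obs:pattern}
Every $\cJ\subseteq\cI$ with $|\cJ|>2T$ contains three intervals $(i,j)$, $(i',j)$, $(i',j')$ with $i'<j'<i<j$.
\end{observation}
\begin{proof}
For each $t\in\{1,\dots,T\}$, mark the shortest interval of $\cJ$ that starts at $t$ and the shortest one that ends at $t$, if they exist. Some $(i',j)\in\cJ$ is unmarked. Hence $\cJ$ contains shorter intervals $(i',j')$ and $(i,j)$. All lengths are powers of $3$, so both have length at most $(j-i')/3$. Thus $j'<i$. \qed
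\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:core}.}
Call a view $b$ \emph{tight} if $c_b\leq\rho(b)\leq Cc_b$. For an outcome $\omega$, let $\cJ(\omega)$ be the set of $I\in\cI$ for which $\phi_I(\omega)$ is tight. In each $\cB_I$, the views with $\rho(b)>Cc_b$ have total cost at most $\|x\|_1/C=\gamma\|x\|_1/4$. Therefore
\[
 \sum_\omega\mu(\omega)\frac{|\cJ(\omega)|}{r}
 =\frac1r\sum_{I\in\cI}\ \sum_{b\in\cB_I\text{ tight}}\rho(b)
 \geq\cov(x)-\frac\gamma4\|x\|_1>\frac{3\gamma}4\|x\|_1\,.
\]
Since $2T/r=\gamma/4$, the outcomes with $|\cJ(\omega)|\leq2T$ contribute at most $\gamma\|x\|_1/4$ to the left side. So the other outcomes have mass more than $\gamma\|x\|_1/2$, and Observation~\ref{obs:pattern} applies to each of them. There are at most $T^4$ choices of $i',j',i,j$. For one of these choices, the set $\Omega_0$ of outcomes whose $I_1$-, $I_2$- and $I_3$-views are all tight satisfies
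\[
 \mu(\Omega_0)>\frac{\gamma}{2T^4}\|x\|_1=2\theta\|x\|_1\,.
\]
We pass $\Omega_0$ to Algorithm~\ref{alg:coring}.

\begin{algorithm}[h!]
\caption{Fractional Coring of Outcomes}\label{alg:coring}
\Input{Set of outcomes $\Omega_0$, intervals $I_1$ and $I_3$}
$\Omega'\gets\Omega_0$\;
\While{some $I\in\{I_1,I_3\}$ and $b\in\cB_I$ have $0<\mu(\Omega'\cap\phi_I^{-1}(b))<\theta c_b$}{
 $\Omega'\gets\Omega'\setminus\phi_I^{-1}(b)$\;
}
\Output{$\Omega'$}
\end{algorithm}

Only tight views are selected, each at most once, and selecting $b$ removes mass less than $\theta c_b$. The tight views in one $\cB_I$ have total cost at most $\|x\|_1$. So the algorithm removes mass at most $2\theta\|x\|_1$, and $\mu(\Omega')>0$. Property (i) is the stopping condition. Property (ii) holds because $\Omega'\subseteq\Omega_0$. \qed

\subsubsection{Proof of Lemma~\ref{lem:round}.}
Fix a view $b_3=(z,u_{i'+1},\dots,u_{j'})\in\cB_{I_3}$ with $\rho'(b_3)>0$, where $z\in(W\times\Sigma)^{i'}$. The \emph{prefix} of an outcome is $(y_1,\dots,y_{i'})$, and its \emph{context} is
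\[
 \kappa:=(w_{i'+1},\dots,w_{i-1},\,u_{i+1},\dots,u_j)\,.
\]
Both can be read from its $I_1$-view. For a context $\kappa$ and $w\in W$, let the list $\cL_\kappa(w)$ consist of all $\sigma\in\Sigma$ such that some $b\in\cB_{I_1}$ with $\rho'(b)>0$ has prefix $z$, context $\kappa$ and $i$-th entry $(w,\sigma)$.

We use the following fact twice. The $I_2$-view of an outcome is determined by its source and $w_1,\dots,w_{i'}$. Given these, the vertices $w_t$ with $t>i'$ are independent and uniform in $N(u_t)$ under $\mu$.

\paragraph{Bound on the list sizes.}
Fix $\kappa$ and $w$. Let $\Omega''$ be the set of outcomes in $\Omega'$ with prefix $z$, context $\kappa$ and $w_i=w$. These conditions depend only on the $I_1$-view, so property (i) gives
\[
 \mu(\Omega'')\geq|\cL_\kappa(w)|\cdot\theta m^{-j}\,.
\]
On $\Omega''$ the vertices $w_{i'+1},\dots,w_i$ and $u_{i+1},\dots,u_j$ are prescribed. Each $u_t$ with $i'<t\leq i$ is one of the $d$ neighbours of $w_t$. So at most $d^{i-i'}$ different $I_2$-views occur on $\Omega''$. By the fact above, such a view $b$ contributes at most $\rho(b)d^{-(i-i')}$ to $\mu(\Omega'')$. By property (ii), it contributes nothing unless $\rho(b)\leq Cm^{-j}$. Hence $\mu(\Omega'')\leq Cm^{-j}$, and $|\cL_\kappa(w)|\leq C/\theta$.

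\paragraph{Randomized rounding.}
For a context $\kappa$ and $u\in U$, let
\[
 f_\kappa(u):=\max_{\sigma\in\Sigma}\frac1d\,\big|\{w\in N(u):\pi_{uw}(\sigma)\in\cL_\kappa(w)\}\big|\,.
\]
Give each $u$ a label that attains this maximum. Give each $w$ a uniformly random label from $\cL_\kappa(w)$, or an arbitrary label if the list is empty. Each edge counted by $f_\kappa$ is satisfied with probability at least $\theta/C$. Thus, for every $\kappa$,
\begin{equation}\label{eq:lists}
 \frac1m\sum_{u\in U}f_\kappa(u)\leq\frac C\theta\val(\Psi)\,.
\end{equation}

\paragraph{Bound on $\val(\Psi)$.}
Let $b_2=(b_3,u_{j'+1},\dots,u_j)\in\cB_{I_2}$ be an extension of $b_3$. By the definition of the lists, every outcome of positive mass in $\Omega'$ with $I_2$-view $b_2$ satisfies $\pi_{u_iw_i}(\sigma_i)\in\cL_\kappa(w_i)$, where $\kappa$ is its context. Fixing the source and $w_1,\dots,w_{i-1}$ fixes $\kappa$ and $\sigma_i$. At most an $f_\kappa(u_i)$ fraction of the choices of $w_i$ then satisfy this condition. Together with the fact above and property (ii), this gives
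\[
 \rho'(b_2)\leq Cm^{-j}\cdot\EE[f_\kappa(u_i)]\,,
\]
where the expectation is over independent uniform $w_t\in N(u_t)$ for $i'<t<i$.

Now sum over all $m^{j-j'}$ extensions $b_2$, that is, let $u_{j'+1},\dots,u_j$ also be independent and uniform in $U$. Since $j'<i<j$, the vertex $u_i$ is uniform. It is independent of $\kappa$, which involves only other coordinates. By property (i) and~\eqref{eq:lists},
\[
 \theta m^{-j'}\leq\rho'(b_3)=\sum_{b_2}\rho'(b_2)\leq Cm^{-j'}\cdot\frac C\theta\val(\Psi)\,.
\]
Hence $\val(\Psi)\geq\theta^2/C^2$. The second claim follows from Lemma~\ref{lem:core} and $s<\theta^2/C^2$. \qed

\subsection{From Views to Unweighted Graphs}

Vectors are row vectors, $\|\cdot\|$ is the spectral norm, and $J_t$ is the $t\times t$ matrix with all entries $1/t$. We use explicit expanders in the following standard form.

\begin{lemma}[see~\cite{AB}]\label{lem:expander}
For every $\xi\in(0,1)$ there is an integer $D$ such that, for every $m$, one can construct in time polynomial in $m$ a symmetric stochastic $m\times m$ matrix $F$ whose entries are multiples of $1/D$ and which satisfies $\|F-J_m\|\leq\xi$.
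\end{lemma}

\subsubsection{Proof of Theorem~\ref{thm:bip}.}
Let $\Gamma:=|\Sigma|^{T/2}$. Choose $\xi$ with $(2\xi\Gamma)^2\leq\eta^3/8$, and take $D$ and $F$ from Lemma~\ref{lem:expander}, with $F$ indexed by $U$.

\paragraph{The matrices.}
We define two matrices $K$ and $R$ with rows indexed by $U\times\Sigma$. The columns of $K$ are indexed by $W\times\Sigma$, and its row $(u,\sigma)$ has the entry $1/d$ in column $(w,\pi_{uw}(\sigma))$ for each $w\in N(u)$. The columns of $R$ are indexed by $U$, and its row $(u,\sigma)$ has the entry $1$ in column $u$. All other entries are zero. For $I=(i,j)\in\cI$ let
\begin{align*}
 P_I&:=K^{\otimes i}\otimes R^{\otimes(j-i)}\otimes(RJ_m)^{\otimes(T-j)}\,,\\
 Q_I&:=K^{\otimes i}\otimes R^{\otimes(j-i)}\otimes(RF)^{\otimes(T-j)}\,.
\end{align*}
Their rows are indexed by $\cA$, and their columns by $\cB_I\times U^{T-j}$.

Each of $K$, $R$ and $RF$ is nonnegative, with row sums $1$ and column sums at most $|\Sigma|$. So each has norm at most $|\Sigma|^{1/2}$. In an orthonormal eigenbasis of $F$ that contains the constant vector, we see that $\|F^{\otimes t}-J_m^{\otimes t}\|\leq\xi$ for all $t$. Therefore
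\begin{equation}\label{eq:norms}
 \|Q_I\|\leq\Gamma\qquad\text{and}\qquad\|Q_I-P_I\|\leq\xi\Gamma\,.
\end{equation}

\paragraph{The graph.}
Let $k_0:=(dD)^T$, so that each $k_0Q_I$ is an integer matrix with row sums $k_0$. Fix a prime $q>\max(k_0,\xi^{-2})$. The side $A$ consists of all triples $(a,l,e)$ with $a\in\cA$, $l\in\{1,\dots,r\}$ and $e\in\FF_q^2$. The side $B$ consists of all triples $(I,b,e')$ with $I\in\cI$, $b$ a column of $Q_I$ and $e'\in\FF_q^2$. We join $(a,l,e)$ and $(I,b,e')$ if
\[
 e_1e'_1+e_2+e'_2\in\{1,\dots,k_0Q_I(a,b)\}\subseteq\FF_q\,.
\]
For fixed $e$, the left side takes each value for exactly $q$ choices of $e'$, and vice versa. So every vertex of $A$ has degree $k:=rqk_0$. Moreover, $(I,b,e')$ has exactly $kQ_I(a,b)$ neighbours with source $a$. Hence all degrees are at most $\Delta:=k|\Sigma|^T$. The graph has $O(m^T)$ vertices.

\paragraph{Proof of (i).}
Let $\ell$ satisfy all edges. Let $\chi_U$ and $\chi_W$ be the indicator vectors of $\{(u,\ell(u)):u\in U\}$ and $\{(w,\ell(w)):w\in W\}$. Then $\chi_UK=\chi_W$ and $\chi_UR=\chi_URF=\mathbf 1$. So
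\[
 \chi_U^{\otimes T}Q_I=\chi_W^{\otimes i}\otimes\mathbf 1^{\otimes(T-i)}
\]
is a $0/1$ vector. Let $X$ consist of the vertices of $A$ whose source agrees with $\ell$ in all coordinates. Then every vertex of $B$ has either $0$ or $k$ neighbours in $X$, and we can take $Y:=N(X)$.

\paragraph{Proof of (ii).}
Let $\bar x\in\mathbb R_{\geq0}^{\cA}$ have loads $\rho$, and let $\tau>0$. A view $b\in\cB_I$ corresponds to $m^{T-j}=m^Tc_b$ entries of $\bar xP_I$, each equal to $\rho(b)/(m^Tc_b)$. Applying Lemma~\ref{lem:round} to $\bar x/(\tau m^T)$, we get
\begin{equation}\label{eq:weak}
 \sum_{I\in\cI}\big|\{b:(\bar xP_I)(b)\geq\tau\}\big|
 =rm^T\cov\Big(\frac{\bar x}{\tau m^T}\Big)\leq\frac{r\gamma\|\bar x\|_1}{\tau}\,.
\end{equation}

Next we compare $H$ with the matrices $P_I$. For $g\in\FF_q$, let $\Lambda_g(e,e')$ be $1/q$ if $e_1e_1'+e_2+e_2'=g$, and $0$ otherwise. This matrix is doubly stochastic. The supports of two distinct rows are disjoint if the rows have the same $e_1$, and share exactly one column otherwise. Hence
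\[
 (\Lambda_g-J_{q^2})(\Lambda_g-J_{q^2})^{\top}=\Lambda_g\Lambda_g^{\top}-J_{q^2}=\frac1q\,\mathrm{Id}_q\otimes(\mathrm{Id}_q-J_q)\,,
\]
and so $\|\Lambda_g-J_{q^2}\|\leq q^{-1/2}\leq\xi$. Let $Q_I^*$ be the block matrix whose $(a,b)$ block is $k_0^{-1}\sum_{g=1}^{k_0Q_I(a,b)}\Lambda_g$. The $(a,b)$ block of $Q_I^*-Q_I\otimes J_{q^2}$ has norm at most $\xi Q_I(a,b)$. The norm of a block matrix is at most the norm of the matrix of its block norms. With~\eqref{eq:norms} this gives
\begin{equation}\label{eq:close}
 \|Q_I^*-P_I\otimes J_{q^2}\|\leq\xi\|Q_I\|+\|Q_I-P_I\|\leq2\xi\Gamma\,.
\end{equation}

Now let $x\in[0,1]^A$. Let $\tilde x(a,e)$ be the average of $x_{(a,l,e)}$ over $l$, and let $\bar x_a$ be its average over $l$ and $e$. Then $\|\tilde x\|_2^2\leq\|\tilde x\|_1=\|x\|_1/r$ and $\|\bar x\|_1=\|x\|_1/(rq^2)$. For $v=(I,b,e')$ we have
\[
 \frac1k\sum_{u\in N(v)}x_u=(\tilde xQ_I^*)(b,e')=(\bar xP_I)(b)+\big(\tilde x(Q_I^*-P_I\otimes J_{q^2})\big)(b,e')\,.
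\]
If the left side is at least $\eta$, then one of the two terms on the right is at least $\eta/2$. By~\eqref{eq:weak}, the first term is that large for at most $q^2\cdot2r\gamma\|\bar x\|_1/\eta=\eta\|x\|_1/2$ vertices. By~\eqref{eq:close}, the squares of the second term add up, over all $v\in B$, to at most $r(2\xi\Gamma)^2\|\tilde x\|_2^2\leq\eta^3\|x\|_1/8$. So the second term is at least $\eta/2$ for at most $\eta\|x\|_1/2$ vertices. This proves (ii). \qed

\subsubsection{Proof of Lemma~\ref{lem:layers}.}
Suppose that $\val(\Psi)=1$, and take $X$ and $Y$ from Theorem~\ref{thm:bip}. Regularity gives $|X|=|Y|$. Let $S$ consist of all copies of the tuples in $Y^l\times X^{L-l}$ for $l=0,\dots,L$. It has equally many vertices in each layer. Their degrees in $S$ are $k\beta$ in the first and the last layer, and $2k\beta$ in all others. So $M_p(S)/(k\beta)$ depends only on $p$ and $L$, and it tends to $2$ as $L$ grows. We fix $L$ for which it is at least $2-\varepsilon$.

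Suppose that $\val(\Psi)\leq s$, and let $S$ be any nonempty set. Every vertex has at most $k\beta$ neighbours in the next layer, so $\sum_{v\in S}\deg_S(v)\leq2k\beta|S|$. Call $v\in S$ \emph{heavy} if at least $\eta k\beta$ of its neighbours in the previous layer belong to $S$. All other $v\in S$ have $\deg_S(v)\leq(1+\eta)k\beta$.

Before copying, the graph between $V_{l-1}$ and $V_l$ is a disjoint union of graphs isomorphic to $H$. Apply Theorem~\ref{thm:bip}(ii) to each of them, where $x_u$ is the fraction of the copies of $u$ that lie in $S$. Summing up, we find that at most $\eta|S|$ vertices are heavy.

Let $p':=\max(p,1/2)\in(0,1)$. By H\"older's inequality,
\[
 \sum_{v\text{ heavy}}\deg_S(v)^{p'}\leq(2k\beta|S|)^{p'}(\eta|S|)^{1-p'}\leq2\eta^{1-p'}(k\beta)^{p'}|S|\,.
\]
Therefore
\[
 M_p(S)\leq M_{p'}(S)\leq k\beta\big((1+\eta)^{p'}+2\eta^{1-p'}\big)^{1/p'}\,.
\]
This is at most $(1+\varepsilon)k\beta$ once $\eta$ is small enough in terms of $p$ and $\varepsilon$. \qed

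\subsection{Linear Relaxation for Dense Graphs}

From now on $k=k(G)$. On $(0,\infty)$ the function $\psi$ is increasing and concave, with $\psi'(z)=z^{p-1}$. It satisfies
\begin{equation}\label{eq:psi}
 \psi(z)\leq z-1\qquad\text{and}\qquad\psi(yz)=\psi(z)+z^p\psi(y)\,.
\end{equation}
If $\lambda>0$ and $S$ induces no isolated vertex, then
\begin{equation}\label{eq:mean}
 \psi\big(M_p(S)/\lambda\big)=\frac1{|S|}\sum_{v\in S}\psi\big(\deg_S(v)/\lambda\big)\,.
\end{equation}
The same identity holds for the $p$-mean of any positive numbers.

\subsubsection{Proof of Lemma~\ref{lem:lp}.}
By~\eqref{eq:estimates}, each $v\in S'$ has $\hat d_v\geq(1-\varepsilon)\deg_{S'}(v)$, so $S'\subseteq V'$. Now let $v\in V'$. If $\deg_{S'}(v)\geq\delta k$, then $\deg_{S'}(v)\geq\hat d_v/(1+\varepsilon)$. Otherwise $\deg_{S'}(v)\geq\hat d_v-\varepsilon\delta k\geq\hat d_v-\varepsilon\hat d_v/(1-\varepsilon)$. In both cases $\deg_{S'}(v)\geq(1-2\varepsilon)\hat d_v$. So the indicator vector of $S'$ is feasible.

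Let $\lambda:=(1-\varepsilon)^2OPT\geq1/2$. By~\eqref{eq:psi} and~\eqref{lp:size}, the vector $x^*$ also maximizes $\sum_v\psi(\hat d_v/\lambda)x_v$ over the feasible region. By~\eqref{eq:mean} and Lemma~\ref{lem:structure}, the indicator vector of $S'$ makes this sum nonnegative. Hence the random variable
\[
 \Phi:=\sum_{v\in S''}\big(\psi(\hat d_v/\lambda)-\psi(1-\varepsilon)\big)
\]
satisfies $\EE[\Phi]\geq-\psi(1-\varepsilon)n'\geq\varepsilon$. Since $\hat d_v\leq2n$, we always have $\Phi\leq O(n^2)$. Thus $\Pr[\Phi>0]=\Omega(1/n^2)$. If $\Phi>0$, then $S''$ is nonempty and the $p$-mean of the values $\hat d_v$, $v\in S''$, is at least $(1-\varepsilon)\lambda$.

By~\eqref{lp:deg}, each $v\in V'$ has $\EE[\deg_{S''}(v)]\geq(1-2\varepsilon)\hat d_v\geq\delta k/2$. By Chernoff's inequality, all $v\in V'$ have $\deg_{S''}(v)\geq(1-\varepsilon)(1-2\varepsilon)\hat d_v$, except with probability at most $n\exp(-\varepsilon^2\delta k/4)\leq n^{-3}$. So with probability $\Omega(1/n^2)$ both events occur, and then
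\[
 M_p(S'')\geq(1-\varepsilon)^4(1-2\varepsilon)OPT\geq(1-6\varepsilon)OPT\,,
\]
as claimed. \qed

\subsection{Pseudo-Cores of Optimal Sets}

\subsubsection{Proof of Lemma~\ref{lem:structure}.}
Let $S^*$ be an optimal set. It induces no isolated vertex: for $p\leq0$ its value would be zero, and for $p>0$ deleting that vertex would increase the value. Give each $v\in S^*$ the cost $c_v:=\deg_{S^*}(v)$, write $c(X):=\sum_{v\in X}c_v$, and let $z_v:=c_v/OPT$. Then
\[
 \sum_{v\in S^*}\psi(z_v)=0\qquad\text{and}\qquad\sum_{v\in S^*}z_v^p=|S^*|\,.
\]
Choose $\zeta\leq1/4$ such that $1/\zeta$ is a positive integer and $4\zeta(2-\psi(1/3))\leq\varepsilon$. Define
\[
 \delta_0:=1,\qquad\delta_{l+1}:=\frac\zeta4\min\big(\delta_l,\,(\delta_l/3)^{1-p}\big),\qquad\delta:=\delta_{1/\zeta}/3\,.
\]
The intervals $[\delta_{l+1},\delta_l)$ are disjoint, so some $l$ with $0\leq l<1/\zeta$ satisfies
\begin{equation}\label{eq:band}
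 \sum_{v\in S^*:\ \delta_{l+1}\leq z_v<\delta_l}z_v^p\leq\zeta|S^*|\,.
\end{equation}
We run Algorithm~\ref{alg:pseudo} with this $l$. Every vertex of its output $S'$ has $\deg_{S'}(v)\geq\delta_{l+1}OPT/3\geq\delta k$.

\begin{algorithm}[h!]
\caption{Pseudo-Coring with Degrees as Costs}\label{alg:pseudo}
\Input{Set $S^*$, costs $c_v$, threshold $\delta_{l+1}$}
$X_0\gets\{v\in S^*:z_v<\delta_{l+1}\}$, \quad $S'\gets S^*\setminus X_0$\;
\While{some $v\in S'$ has $\deg_{S'}(v)<c_v/3$}{
 $S'\gets S'\setminus\{v\}$\;
}
\Output{$S'$}
\end{algorithm}

\paragraph{Bound on the deleted cost.}
Consider the number of edges between $S'$ and $S^*\setminus S'$ during the run. Before the loop it is at most $c(X_0)$. Deleting $v$ removes more than $2c_v/3$ such edges and creates fewer than $c_v/3$. As the number stays nonnegative, the loop deletes vertices of total cost at most $3c(X_0)$. So the final set $X:=S^*\setminus S'$ satisfies
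\begin{equation}\label{eq:volume}
 c(X)\leq4c(X_0)\leq4\delta_{l+1}\,OPT\,|S^*|\,.
\end{equation}

\paragraph{Bound on $|S'|$.}
We have $2|E(S^*)|\geq OPT\,|S^*|$, because $M_1(S^*)\geq M_p(S^*)$. Using $4\delta_{l+1}\leq\zeta\leq1/4$, we obtain
\[
 OPT\,|S'|\geq k|S'|\geq|E(S')|\geq|E(S^*)|-c(X)\geq OPT\,|S^*|/4\,.
\]
Hence $|S'|\geq|S^*|/4$.

\paragraph{Bound on $M_p(S')$.}
For $v\in S'$ let $z_v':=\deg_{S'}(v)/OPT\in[z_v/3,\,z_v]$. In passing from $\sum_{v\in S^*}\psi(z_v)=0$ to $\sum_{v\in S'}\psi(z'_v)$ there are three losses.
\begin{itemize}
\item The deleted terms add up to at most $\sum_{v\in X}z_v\leq\zeta|S^*|$, by~\eqref{eq:psi} and~\eqref{eq:volume}.
\item A vertex $v\in S'$ with $z_v<\delta_l$ loses at most $\psi(z_v)-\psi(z_v/3)=-\psi(1/3)z_v^p$. By~\eqref{eq:band}, these vertices lose at most $-\psi(1/3)\zeta|S^*|$ in total.
\item A vertex $v\in S'$ with $z_v\geq\delta_l$ loses at most $(\delta_l/3)^{p-1}(z_v-z'_v)$, by concavity. The differences $z_v-z_v'$ add up to at most $c(X)/OPT\leq4\delta_{l+1}|S^*|$. By the choice of $\delta_{l+1}$, these vertices lose at most $\zeta|S^*|$ in total.
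\end{itemize}
Dividing by $|S'|\geq|S^*|/4$ and using~\eqref{eq:mean}, we conclude that
\[
 \psi\big(M_p(S')/OPT\big)\geq-4\zeta\big(2-\psi(1/3)\big)\geq-\varepsilon\geq\psi(1-\varepsilon)\,.
\]
Since $\psi$ is increasing, $M_p(S')\geq(1-\varepsilon)OPT$. \qed

\end{document}
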